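\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\A{\mathbb{A}}
\def\K{\mathbb{K}}
\def\F{\mathbb{F}}
\def\Ql{\overline{\mathbb{Q}}_\ell}
\def\Si{\mathfrak{S}}
\def\AH{\widehat{\mathbf{H}}}
\def\AW{\widehat{W}}
\def\U{\mathbf{U}}
\def\R{\mathbf{R}}
\def\CC{\mathbf{C}}
\def\m{\mathbf{m}}
\def\n{\mathbf{n}}
\def\p{\mathbf{p}}
\def\rr{\mathbf{r}}
\def\f{\mathbf{f}}
\def\bb{\mathbf{b}}
\def\cc{\mathbf{c}}
\def\LL{\mathcal{L}}
\def\PP{\mathcal{P}}
\def\OO{\mathcal{O}}
\def\g{\mathfrak{g}^\vee}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem*{theo}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Hall-Littlewood functions and the center\\ of affine Hecke algebras}
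\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{0.1 Introduction.} Let $G$ be a split reductive group and let $\AH$ be its affine Hecke algebra. By a theorem of Bernstein, the center of $\AH$ is the character ring of the dual group $G^\vee$. We are concerned with the expansion of central elements, and of their images in the parahoric Hecke algebras, in the Kazhdan-Lusztig basis. For a Weyl character the coefficients are, up to sign, the graded Jordan-H\"older multiplicities of one of Gaitsgory's central sheaves \cite{Ga}.

\paragraph{}For $G=GL(r)$ these coefficients were computed by Schiffmann \cite[Theorem 2.5]{S2}. His formula is a sum over pairs of $l$-multipartitions, where $l$ depends on the basis vector. Each term is the product of a Littlewood-Richardson coefficient and of $l+1$ parabolic Kazhdan-Lusztig polynomials of asymptotically large rank. For general $G$, G\"ortz and Haines \cite{GH1}, \cite{GH2} gave a cohomological interpretation of the multiplicities, an algorithm and degree bounds. Gruber \cite{Gru} reduces them to the canonical basis of a subalgebra of $\AH$, a basis which he constructs in types $A$, $B_2$ and $G_2$. For expansions in the standard basis see \cite{Ha}, \cite{Go}.

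\paragraph{}In this paper we improve on these results in two ways. In both cases the Weyl characters are replaced by functions from Hall-Littlewood theory.

First let $G=GL(r)$. We show that for Macdonald's modified Schur functions $S_\lambda$ there is no sum at all. At every parahoric level, each coefficient of $S_\lambda$ is a monomial times a \textit{single} inverse Kazhdan-Lusztig polynomial of a parahoric Hecke algebra, with explicit rank and indices (Theorem 2.2). The $S_\lambda$ give a basis of the center over $\Q(v)$. Thus Schiffmann's coefficients become \textit{linear} combinations of such polynomials, with weights which depend neither on the parahoric subgroup nor on the basis vector (Corollary 2.3).

Next let $G$ be arbitrary. We show that the positivity known for Weyl characters at Iwahori level holds for the Hall-Littlewood polynomials $P_\mu$, that is, for the central elements attached to single spherical double cosets. This is stronger, since Weyl characters are positive combinations of the $P_\mu$. The range is optimal: the statement fails for every larger parahoric subgroup (Theorem 2.4).

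\paragraph{}The first theorem is proved in the Hall algebra of a cyclic quiver, as in \cite{S2}, but without Fock spaces. We use syzygies over a self-injective algebra to turn Green's scalar product into one coefficient of a product of two dual canonical basis vectors, and this product is again a dual canonical basis vector. For the second theorem we show that certain complexes of central sheaves are exact outside degree zero. The argument is modelled on the acyclicity lemma of Peskine and Szpiro \cite{PS}, with Lusztig's $a$-function in the role of depth. It was suggested by the perversity of the Andersen-Jantzen sheaves on the nilpotent cone \cite{B2}.

\paragraph{}We do not obtain a one-term formula for the Schur polynomials themselves. Outside type $A$ we determine signs and supports, but give no closed formula.

\paragraph{0.2 Notations.} Put $\A=\Z[v,v^{-1}]$, $\K=\Q(v)$, $\overline{v}=v^{-1}$, $t=v^2$ and $\varphi_a=(1-t)\cdots(1-t^a)$. When we count points over a finite field $\F$ we specialize $t$ to $|\F|^{-1}$.

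Let $\Gamma$ be the Hopf algebra of symmetric functions over $\K$. As in \cite{Mac}, we write $s_\lambda$, $p_\lambda$, $P_\lambda$ for the Schur, power sum and Hall-Littlewood functions, and $K_{\lambda\mu}(t)$ for the Kostka-Foulkes polynomials. For $\lambda=(1^{a_1}2^{a_2}\cdots)$ put $\varphi(\lambda)=\prod_i\varphi_{a_i}$. For $c\in\K$ let $g\mapsto g[c]$ be the algebra endomorphism $p_k\mapsto c(v^k)p_k$, and put
$$S_\lambda=s_\lambda[1-t].$$
We use the Hopf pairings $\langle s_\lambda,s_\mu\rangle=\delta_{\lambda\mu}$ and $\langle P_\lambda,P_\mu\rangle_t=\delta_{\lambda\mu}/\varphi(\lambda)$. By \cite[III.4, III.6]{Mac},
\begin{equation}\label{E:mac}
s_\lambda=\sum_{\nu\leq\lambda}K_{\lambda\nu}(t)P_\nu,\qquad
\varphi(\nu)P_\nu=\sum_{\mu\geq\nu}K_{\mu\nu}(t)S_\mu .
\end{equation}

\section{Hecke algebras and multisegments}

\paragraph{1.1} Let $X$ be the weight lattice of $G^\vee$, let $R\supset R^+$ be its roots and positive roots, and let $W$ be the Weyl group, with longest element $w_0$. Put $\AW=X\rtimes W$. Let $\widehat{S}$ be the set of simple affine reflections and let $\tau_\nu$ be the translation by $\nu\in X$. The sign $\varepsilon_\nu=(-1)^{l(\tau_\nu)}$ depends only on $\nu$ modulo $\Z R$.

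The algebra $\AH$ has the $\A$-basis $T_w$, $w\in\AW$, with $(T_s+1)(T_s-v^{-2})=0$ for $s\in\widehat S$. Put $\tilde{T}_w=v^{l(w)}T_w$, and let $\cc_w\in\tilde{T}_w+\sum_{x<w}v\Z[v]\tilde{T}_x$ be the Kazhdan-Lusztig basis. The Bernstein elements are defined by $\theta_{\nu+\nu'}=\theta_\nu\theta_{\nu'}$ and by $\theta_\nu=\tilde{T}_{\tau_\nu}$ for dominant $\nu$. For the simple $G^\vee$-module $V_\lambda$ put $\chi_\lambda=\sum_\nu\dim V_\lambda(\nu)\,\theta_\nu$. The $\chi_\lambda$ are bar-invariant and form a basis of the center \cite{L1}. If $A\subset\widehat{S}$ generates a finite group $W_A$, we write $w_A$ for its longest element.

\paragraph{1.2} Let $G=GL(r)$, so that $\AW=\widehat{\Si}_r$. Write $\theta_\nu=y_1^{\nu_1}\cdots y_r^{\nu_r}$; thus $y_i$ is the element $X_i^{-1}$ of \cite{S2}. Fix $n\geq2$ and $\rr=(r_1,\ldots,r_n)\in\N^n$ with sum $r$. Let $\Si_\rr=\prod_j\Si_{r_j}$, with longest element $w_\rr$, and put $e_\rr=\sum_{w\in\Si_\rr}T_w$. For $\sigma\in\Si_\rr\backslash\widehat{\Si}_r/\Si_\rr$ with longest element $\sigma^+$ put
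$$\tilde{T}_\sigma=v^{l(\sigma^+)-l(w_\rr)}\sum_{w\in\sigma}T_w,\qquad \cc_\sigma=v^{-l(w_\rr)}\cc_{\sigma^+}.$$
These are the standard and canonical bases of the parahoric Hecke algebra $\AH_\rr$, whose unit is $e_\rr$.

\paragraph{1.3} Consider the quiver with vertices $j\in\Z/n\Z$ and arrows $j\to j+1$. Let $[j;l)$ be the uniserial representation of length $l$ with top at the vertex $j$. The nilpotent representations are classified by the multisegments $\m=\sum a_{j,l}[j;l)$, and we denote both by the same letter. Put
$$a_j(\m)=\sum_la_{j,l},\qquad e(\m)=\dim\End(\m),\qquad\varphi(\m)=\prod_{j,l}\varphi_{a_{j,l}},$$
so that $|\Aut(\m)|=t^{-e(\m)}\varphi(\m)$. We call $\m$ \textit{aperiodic} if for each $l$ some $a_{j,l}$ is zero. Put $\delta=(1,\ldots,1)$. To a partition $\lambda$ we attach the multisegment
$$[\lambda]=\sum_{j\in\Z/n\Z}\ \sum_s\,[j;\lambda_s),$$
of dimension $|\lambda|\delta$.

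Let $O_\m$ be the orbit of $\m$ in the space of representations, and write $\m\leq\n$ if $O_\m\subset\overline{O}_\n$. Ranks of paths can only drop under degeneration. Hence $\m\leq\n$ implies $a_j(\m)\geq a_j(\n)$, and $[\lambda]\leq[\mu]$ implies $\lambda\leq\mu$. Put
$$P_{\m,\n}=\sum_iv^{\dim O_\n-\dim O_\m-i}\dim\mathcal{H}^i_{O_\m}(IC_{\overline{O}_\n}),$$
and let $(Q_{\m,\n})$ be the inverse of the matrix $(P_{\m,\n})$. Both are unitriangular, with off-diagonal entries in $v\Z[v]$.

\paragraph{1.4} A \textit{chain of type} $\rr$ is a sequence of lattices $L_{j-1}\subset L_j$ in $\F((z))^r$ with $L_{j+n}=z^{-1}L_j$ and $\dim L_j/L_{j-1}=r_j$. The relative positions of two such chains are the double cosets of 1.2. If $L'\subset L$ then $L/L'$ is a nilpotent representation of the quiver.

Let $\mathcal{M}_\rr(k)$ be the set of multisegments $\m$ of dimension $k\delta$ such that $a_j(\m)\leq r_j$ for all $j$. For $\m\in\mathcal{M}_\rr(k)$ the pairs $L'\subset L$ with $L/L'\simeq\m$ make up one relative position, which we denote by $\sigma(\m)$. We have
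\begin{equation}\label{E:PQ}
\cc_{\sigma(\n)}=\sum_{\m\in\mathcal{M}_\rr(k)}P_{\m,\n}\tilde{T}_{\sigma(\m)},\qquad
\tilde{T}_{\sigma(\n)}=\sum_{\m\in\mathcal{M}_\rr(k)}Q_{\m,\n}\cc_{\sigma(\m)}
\end{equation}
(see \cite{VV} and \cite[3.4]{S2}). In other words, the $Q_{\m,\n}$ are the inverse Kazhdan-Lusztig polynomials of the parahoric Hecke algebras of type $A$.

\section{The main results}

\paragraph{2.1} In 2.2 and 2.3 we take $G=GL(r)$ and assume that $r_n=0$. This is no restriction, because appending a zero to $\rr$ changes neither $\AH_\rr$ nor its bases. Fix $k\geq 1$ and integers $N\geq1$, $D>nk$. If $\lambda$ is a partition of $k$ with at most $N$ parts, let
$$\lambda^c=(D-\lambda_N,\ldots,D-\lambda_1)$$
be its complement in the rectangle $(D^N)$.

\paragraph{2.2} Our first result is proved in Section 4.

\begin{theo} For every partition $\lambda$ of $k$ with at most $N$ parts,
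$$e_\rr\,S_\lambda(y_1,\ldots,y_r)=(-v)^{-(n-1)k}\sum_{\m\in\mathcal{M}_\rr(k)}Q_{\m+[\lambda^c],\,[D^N]}\;\cc_{\sigma(\m)}.$$
\end{theo}

By (\ref{E:PQ}), the polynomials on the right belong to the parahoric Hecke algebra of $GL(r+nN)$ of type $(r_1+N,\ldots,r_n+N)$.

\paragraph{}\textit{Example.} Let $\rr=(1,1,0)$, $\lambda=(1)$, $N=1$, $D=4$. The set $\mathcal{M}_\rr(1)$ consists of $[1;3)$, $[2;3)$ and $[1;1)+[2;2)$. The corresponding polynomials $Q_{\m+[3],[4]}$ are $v^2-v^4$, $v^2-v^4$ and $v^5-v$. Dividing by $v^2(1-v^2)$ gives the coefficients $1$, $1$ and $-(v+v^{-1})$ of $y_1+y_2$.

\paragraph{2.3} By (\ref{E:mac}), the $S_\lambda(y_1,\ldots,y_r)$ with $l(\lambda)\leq r$ form a $\K$-basis of the symmetric polynomials. Since $y_1\cdots y_r$ permutes the canonical basis, Theorem 2.2 gives the expansion of every central element. In particular, let $J^\rr_{\lambda,\sigma}$ be the polynomials of \cite{S2}, defined by
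$$e_\rr\,s_\lambda(y_1,\ldots,y_r)=(-v)^{(n-1)k}\sum_\sigma J^\rr_{\lambda,\sigma}\cc_\sigma .$$
Taking $N=r$ and using (\ref{E:mac}) we get the following.

\begin{cor} The polynomial $J^\rr_{\lambda,\sigma}$ is zero unless $\sigma=\sigma(\m)$ with $\m\in\mathcal{M}_\rr(k)$, and
\begin{equation}\label{E:J}
J^\rr_{\lambda,\sigma(\m)}=t^{-(n-1)k}\sum_\nu\frac{K_{\lambda\nu}(t)}{\varphi(\nu)}\sum_\mu K_{\mu\nu}(t)\,Q_{\m+[\mu^c],\,[D^r]},
\end{equation}
where $\mu$ and $\nu$ run over the partitions of $k$ with at most $r$ parts.
\end{cor}

\paragraph{2.4} Now let $G$ be simple and adjoint, of any type. Call $h\in\AH$ \textit{effective} if
$$h\in\sum_{w\in\AW}(-1)^{l(w)}\,\N[v,v^{-1}]\,\cc_w .$$
The elements $\varepsilon_\lambda\chi_\lambda$ are effective by \cite{Ga}, \cite{GH1}. Let $M\subset G^\vee$ be a standard Levi subgroup, with roots $R_M$ and Weyl group $W_M$. For $\mu\in X$ dominant for $M$, let $\chi^M_\mu$ be the corresponding irreducible character of $M$, written in the $\theta_\nu$. Consider the central element
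$$P_{M,\mu}=\sum_{w\in W/W_M}w\Big(\chi^M_\mu\prod_{\alpha\in R^+\setminus R_M}\frac{1-t\theta_{-\alpha}}{1-\theta_{-\alpha}}\Big).$$
For $M=G^\vee$ this is $\chi_\mu$. If $\mu$ is dominant with stabilizer $W_M$, it is the Hall-Littlewood polynomial $P_\mu$. Our second result is proved in Sections 5 and 6.

\begin{theo}\hfill
\begin{enumerate}
\item[i)] The element $\varepsilon_\mu P_{M,\mu}$ is effective for all $M$ and $\mu$. In particular $\varepsilon_\mu P_\mu$ is effective for every dominant $\mu$.
\item[ii)] Let $\emptyset\neq A\subsetneq\widehat{S}$. There is a dominant $\mu$ such that neither $\cc_{w_A}P_\mu$ nor $-\cc_{w_A}P_\mu$ is effective.
\item[iii)] Let $A\subsetneq\widehat{S}$ with $l(w_A)<l(w_0)$, and let $\tilde\alpha$ be the highest root of $R$. Then $(-1)^{l(w_A)}\varepsilon_\lambda\,\cc_{w_A}(\chi_{\lambda+\tilde\alpha}-t\chi_\lambda)$ is effective for every dominant $\lambda$.
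\end{enumerate}
\end{theo}

Part i) extends to all reductive groups. Indeed, it is compatible with products, and the map to the Hecke algebra of the adjoint group respects the $\cc_w$ and the $\theta_\nu$ and is injective on each coset of $\Z R\rtimes W$.

\paragraph{2.5} Write
$$\varepsilon_\lambda\chi_\lambda=\sum_w(-1)^{l(w)}m_{\lambda,w}\cc_w,\qquad\varepsilon_\mu P_\mu=\sum_w(-1)^{l(w)}h_{\mu,w}\cc_w .$$
In all types $\chi_\lambda=\sum_{\mu\leq\lambda}K_{\lambda\mu}(t)P_\mu$ with $K_{\lambda\mu}\in\N[t]$, see \cite{L1}, \cite{Ka}. At $v=1$ we have $P_\mu=\sum_{\nu\in W\mu}\tau_\nu$. We also have $x=\sum_w(-1)^{l(x)-l(w)}q_{w,x}\cc_w$, where $q_{w,x}$ is the value at $1$ of the ordinary inverse Kazhdan-Lusztig polynomial. It is positive if $w\leq x$ and zero otherwise. So Theorem 2.4 i) has the following consequence.

\begin{cor} The multiplicities of the central sheaves decompose without cancellation as
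$$m_{\lambda,w}=\sum_{\mu\leq\lambda}K_{\lambda\mu}(t)\,h_{\mu,w},\qquad h_{\mu,w}\in\N[v,v^{-1}].$$
The coefficients of $h_{\mu,w}$ add up to $\sum_{\nu\in W\mu}q_{w,\tau_\nu}$. Thus $h_{\mu,w}\neq0$ if and only if $w\leq\tau_\nu$ for some $\nu\in W\mu$.
\end{cor}

For the Iwahori subgroup of $GL(r)$ this says that the terms of the sum over $\nu$ in (\ref{E:J}) are Laurent polynomials whose coefficients all have one and the same sign.

\section{The center of the Hall algebra}

\paragraph{3.1} The Hall algebra $\U$ of the quiver of 1.3 has the $\K$-basis $(\f_\m)$ and the product
\begin{equation}\label{E:hall}
\f_\m\f_\n=\sum_\p v^{e(\p)-e(\m)-e(\n)-\langle\m,\n\rangle}F^\p_{\m,\n}\,\f_\p .
\end{equation}
Here $F^\p_{\m,\n}$ counts the submodules of $\p$ of type $\n$ with quotient of type $\m$, and $\langle\m,\n\rangle$ is the Euler form. The latter vanishes if one of the two dimensions lies in $\N\delta$. The canonical basis is $\bb_\n=\sum_\m P_{\m,\n}\f_\m$. The semilinear involution $u\mapsto\overline{u}$ which fixes it is a ring automorphism \cite{VV}.

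We normalize Green's form by $(\f_\m,\f_\n)=\delta_{\m\n}/\varphi(\m)$. The bases dual to $(\f_\m)$ and $(\bb_\m)$ are
$$\f^*_\m=\varphi(\m)\f_\m,\qquad\bb^*_\m=\sum_{\n\geq\m}Q_{\m,\n}\f^*_\n .$$
By Green's theorem \cite{Gr}, the adjoint $\Delta$ of the multiplication is an algebra homomorphism when the product of $\U\otimes\U$ is twisted by the symmetrized Euler form.

Let $\CC$ be the subalgebra generated by the $\f_{[j;1)}$ and let $\CC_+$ be its augmentation ideal. Put $\R=(\CC_+\U)^\perp$ and $\beta_\lambda=\bb^*_{[\lambda]}$. For any $\rr$, let $\Theta_\rr$ be the linear map on the components of degree $k\delta$ which sends $\f_\m$ to $\tilde{T}_{\sigma(\m)}$ if $\m\in\mathcal{M}_\rr(k)$, and to zero otherwise. By 1.3 and (\ref{E:PQ}), it sends $\bb_\m$ to $\cc_{\sigma(\m)}$ or to zero accordingly. We use the following known results.

\begin{theo}[\cite{L2}; \cite{S1}, see also {\cite[3.5]{S2}}]\hfill
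\begin{enumerate}
\item[i)] The $\bb_\m$ with $\m$ aperiodic form a basis of $\CC$.
\item[ii)] The space $\R$ is a central subalgebra with basis $(\beta_\lambda)$, and multiplication $\CC\otimes\R\to\U$ is bijective.
\item[iii)] There is an algebra isomorphism $\R\simeq\Gamma$ under which $\Theta_\rr(a)=e_\rr\,a(y_1,\ldots,y_r)$ for all $\rr$.
\end{enumerate}
\end{theo}

From now on we identify $\R$ with $\Gamma$. By iii) and 1.1, the elements $s_\lambda\in\R$ are bar-invariant.

\paragraph{3.2} Call $x\in\U$ \textit{self-dual} if its coordinates in the basis $(\bb^*_\m)$ are bar-invariant. It is equivalent to ask that $(x,u)$ be bar-invariant for all $u$ in some spanning set of bar-invariant elements.

\begin{lem}\hfill
\begin{enumerate}
\item[i)] If $x\in\sum_\m\A\bb^*_\m$ is self-dual and $(x,x)\in1+v\Z[v]$, then $x=\pm\bb^*_\m$ for some $\m$.
\item[ii)] We have $\bb^*_\m\bb^*_\n\in v^c\bb^*_{\m+\n}+\sum_{\p>\m+\n}\A\bb^*_\p$ for some $c\in\Z$.
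\end{enumerate}
\end{lem}
\noindent\textit{Proof.} i) We have $(\bb^*_\m,\bb^*_\n)\in\delta_{\m\n}+v\Z[v]$. The lowest term of $(x,x)$ shows that the coordinates of $x$ lie in $\Z[v]$. Being bar-invariant they are integers, and their squares add up to $1$.

ii) By Riedtmann's formula, the coefficient of $\f^*_\p$ in $\f^*_\m\f^*_\n$ is a power of $v$ times the number of classes in $\Ext^1(\m,\n)$ with middle term $\p$. This number is an integer polynomial in $|\F|$. It equals $1$ for $\p=\m+\n$, and it vanishes unless $\p\geq\m+\n$. Finally, the order is compatible with direct sums.\qed

\paragraph{3.3} The next lemma is due to Hubery \cite{Hu}, who proved in this way the conjecture in \cite[3.5]{S2}. We give a short proof in order to fix the normalizations.

\begin{lem} The identification $\R=\Gamma$ respects the coproducts. We have $\beta_{(k)}=(-v)^{(n-1)k}S_{(k)}$, and for $a,a'\in\R$,
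\begin{equation}\label{E:form}
(a,a')=\Big\langle a\Big[\frac{t^{1-n}(1-t^n)}{(1-t)^2}\Big],\,a'\Big\rangle .
\end{equation}
\end{lem}
\noindent\textit{Proof.} The space $\CC_+\U=\CC_+\R$ is a two-sided ideal, so $\Delta\R\subset\R\otimes\R$. For a partition $\nu$ put $\m_\nu=\sum_s[1;n\nu_s)$. These representations form an abelian subcategory closed under extensions, equivalent to the category of nilpotent $\F[z]$-modules. By \cite[III.3]{Mac}, the map $\iota:P_\nu\mapsto\f_{\m_\nu}$ is an algebra homomorphism.

Take $\rr=(r,0,\ldots,0)$ with $r$ large. Then $\mathcal{M}_\rr(k)$ consists of the $\m_\nu$, and $\tilde{T}_{\sigma(\m_\nu)}=e_\rr P_\nu(y)$ by the Satake isomorphism \cite{L1}. So Theorem 3.1 iii) gives
\begin{equation}\label{E:adj}
(a,\iota(g))=\langle a,g\rangle_t\qquad(a\in\R,\ g\in\Gamma).
\end{equation}
It follows that the two coproducts agree. Hence Green's form restricts to a Hopf pairing on $\Gamma$, and it is determined by the scalars $\gamma_k=(p_k,p_k)/k$.

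Now take $\rr=(1,\ldots,1)$, so that $r=n$. Let $\xi$ be the character $\tilde{T}_w\mapsto(-v)^{l(w)}$ of $\AH$. It kills $\cc_w$ when $l(w)>0$, and $\xi(y_j)=(-v)^{n+1-2j}$. The only $\m\in\mathcal{M}_\rr(k)$ for which $\sigma(\m)$ has length zero is $[k]$. Therefore
$$\xi\Theta_\rr(u)=(\beta_{(k)},u)\qquad\text{for $u$ of degree $k\delta$.}$$
Among the $\m_\nu$, only $\m_{(k)}$ lies in $\mathcal{M}_\rr(k)$, and $\sigma(\m_{(k)})$ is a translation of length $(n-1)k$. By (\ref{E:adj}),
$$\beta_{(k)}=(-v)^{(n-1)k}(1-t)P_{(k)}=(-v)^{(n-1)k}S_{(k)}.$$
Taking $u=p_k$ now gives
$$(-v)^{(n-1)k}(1-t^k)\gamma_k=\sum_{j=1}^n(-v)^{(n+1-2j)k},$$
which is (\ref{E:form}).\qed

\paragraph{3.4} We next identify all the $\beta_\lambda$. We make no claim of novelty here; periodic dual canonical basis vectors are also the subject of the preprint \cite{X}.

\begin{prop} We have $\beta_\lambda=(-v)^{(n-1)|\lambda|}S_\lambda$.\end{prop}
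\noindent\textit{Proof.} Let $x$ be the right-hand side. By (\ref{E:form}),
$$(x,x)=\langle s_\lambda[1-t^n],s_\lambda\rangle\in1+v\Z[v],$$
$$(x,s_\mu)=(-1)^{(n-1)|\lambda|}\langle s_\lambda[v^{1-n}+v^{3-n}+\cdots+v^{n-1}],s_\mu\rangle .$$
The elements $us_\mu$, with $u$ a monomial in the $\f_{[j;1)}$, are bar-invariant and span $\U$. Since $(x,us_\mu)=0$ for $u\neq1$, the element $x$ is self-dual.

By Lemma 3.3 and the Jacobi-Trudi formula, $x$ is the sum of $\prod_s\beta_{(\lambda_s)}$ and of an integral combination of the $\prod_s\beta_{(\kappa_s)}$ with $\kappa>\lambda$. By Lemma 3.2 ii), $x$ lies in $\sum_\m\A\bb^*_\m$ and its coordinate at $[\lambda]$ is a power of $v$. We conclude by Lemma 3.2 i).\qed

\paragraph{3.5} The following is a Hall algebra form of Steinberg's tensor product theorem; compare \cite{CP} and \cite{LT}.

\begin{prop} If $\m$ is aperiodic then $\bb^*_\m\beta_\mu=\bb^*_{\m+[\mu]}$ for every $\mu$.\end{prop}
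\noindent\textit{Proof.} Let $x\in\U$, $u\in\CC$ and $a,a'\in\R$, and write $\Delta a=\sum a_{(1)}\otimes a_{(2)}$. We have $\Delta u\in u\otimes1+\CC\otimes\CC_+$, and $a'$ is orthogonal to $\CC_+\U$. Hence
\begin{equation}\label{E:fact}
(xa',ua)=\sum(x,ua_{(1)})\,(a',a_{(2)}).
\end{equation}
Take $x=\bb^*_\m$, $a'=\beta_\mu$, $a=s_\kappa$ and $u$ a monomial in the generators. The right-hand side is bar-invariant, so $\bb^*_\m\beta_\mu$ is self-dual.

If $x\in\CC$ then $(x,ua_{(1)})=(\Delta x,u\otimes a_{(1)})$ vanishes for $a_{(1)}$ of positive degree. So (\ref{E:fact}) becomes $(xa',ua)=(x,u)(a',a)$. Thus the elements $\bb_\n\beta_\kappa$, with $\n$ aperiodic, form a basis of $\U$ which is orthonormal at $v=0$. The same is true of the $\f_\n$. Each of the two bases therefore spans the lattice
$$\U_0=\{x\in\U\;|\;(x,x)\text{ is regular at }v=0\}$$
over the local ring $\Q[v]_{(v)}$.

By Proposition 3.4 the $\beta_\kappa$ multiply by the Littlewood-Richardson rule, so $\U_0\beta_\mu\subset\U_0$. Since $\bb^*_\m\equiv\bb_\m$ modulo $v\U_0$, we get $\bb^*_\m\beta_\mu\equiv\bb_\m\beta_\mu$. Hence the norm of $\bb^*_\m\beta_\mu$ equals $1$ at $v=0$, and Lemma 3.2 applies.\qed

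\section{Syzygies and the proof of Theorem 2.2}

\paragraph{4.1} We keep the notations of 2.1 and put $\p=[D^N]$. Let $\Lambda$ be the quotient of the path algebra by the paths of length $D$. Its indecomposable projective modules are the $[j;D)$, and these are also its indecomposable injective modules. So for $\n$ of dimension $k\delta$, both $\Hom(\p,\n)$ and $\Hom(\n,\p)$ have dimension $h=Nnk$.

Let $\mathcal{M}=\mathcal{M}_{(N,\ldots,N)}(k)$. This is the set of quotients of $\p$ of dimension $k\delta$. If $\n=\sum a_{j,l}[j;l)\in\mathcal{M}$, the kernel of any surjection $\p\to\n$ has type
$$\Omega\n=\sum_{j,l}a_{j,l}\,[j+l;D-l)+\sum_j(N-a_j(\n))\,[j;D).$$
Here $l\leq nk<D$, and therefore
\begin{equation}\label{E:phi}
\varphi(\Omega\n)=\varphi(\n)\prod_j\varphi_{N-a_j(\n)} .
\end{equation}
Observe that $\Omega[\lambda]=[\lambda^c]$.

\begin{lem} For $\m,\n\in\mathcal{M}$ we have
$$\mathrm{i)}\ \ Q_{\Omega\m,\Omega\n}=Q_{\m,\n},\qquad\qquad\mathrm{ii)}\ \ (\f^*_\n\f^*_{\Omega\n},\f_\p)=\varphi(\n).$$
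\end{lem}
\noindent\textit{Proof.} i) Let $L'\subset L$ be chains of type $(N,\ldots,N)$ with $L/L'\simeq\n$, and put $L''_j=L_{j-D}$. Then $L''\subset L'$ and $L/L''\simeq\p$, so $L'/L''\simeq\Omega\n$. Hence $\sigma(\Omega\n)$ is obtained from $\sigma(\n)$ by inverting it and multiplying by a fixed element of length zero which normalizes $\Si_{(N,\ldots,N)}$. Both operations preserve the Kazhdan-Lusztig polynomials, and we conclude by (\ref{E:PQ}).

ii) A map $\p\to\n$ is onto if and only if it is onto on tops. So there are $t^{-h}\prod_j\varphi_N/\varphi_{N-a_j(\n)}$ surjections. Dividing by $|\Aut(\n)|$ and using (\ref{E:phi}), we obtain
$$F^\p_{\n,\Omega\n}=t^{e(\n)-h}\,\varphi(\p)/\varphi(\Omega\n).$$
By (\ref{E:hall}),
$$(\f^*_\n\f^*_{\Omega\n},\f_\p)=\varphi(\n)\,v^{e(\p)+e(\n)-e(\Omega\n)-2h}.$$
Fix a surjection, and let $E$ be the space of endomorphisms of $\p$ which preserve its kernel. As $\p$ is projective, $E$ maps onto $\End(\n)$; the kernel is $\Hom(\p,\Omega\n)$, of dimension $e(\p)-h$. As $\p$ is injective, $E$ maps onto $\End(\Omega\n)$; the kernel is $\Hom(\n,\p)$. Thus $e(\n)+e(\p)-h=e(\Omega\n)+h$, and the exponent is zero.\qed

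\paragraph{4.2}
\begin{prop} For every $x\in\U$ of degree $k\delta$ we have $(x,\beta_\lambda)=(x\beta_{\lambda^c},\f_\p)$.\end{prop}
\noindent\textit{Proof.} We may take $x=\f^*_\n$. The left-hand side is then $Q_{[\lambda],\n}\,\varphi(\n)$. The right-hand side is $\sum_{\n'}Q_{[\lambda^c],\n'}(\f^*_\n\f^*_{\n'},\f_\p)$. If $\n\in\mathcal{M}$, only $\n'=\Omega\n$ contributes, and the two sides agree by Lemma 4.1. If $\n\notin\mathcal{M}$, the right-hand side is zero. So is the left-hand side, because $[\lambda]\leq\n$ would give $a_j(\n)\leq l(\lambda)\leq N$ for all $j$.\qed

\paragraph{4.3}\textit{Proof of Theorem 2.2.} Since $r_n=0$, every $\m\in\mathcal{M}_\rr(k)$ is aperiodic. By Propositions 4.2 and 3.5, the coefficient of $\bb_\m$ in $\beta_\lambda$ is
$$(\bb^*_\m,\beta_\lambda)=(\bb^*_\m\beta_{\lambda^c},\f_\p)=(\bb^*_{\m+[\lambda^c]},\f_\p)=Q_{\m+[\lambda^c],\,[D^N]}.$$
Now apply $\Theta_\rr$ to $\beta_\lambda$, and use Proposition 3.4 and Theorem 3.1 iii).\qed

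\section{Complexes of central sheaves}

\paragraph{5.1} We return to the setting of 2.4. Let $\PP$ be the category of $\Ql$-perverse sheaves on the affine flag variety over $\overline{\F}$ which are constructible for the Bruhat stratification. Its simple objects are the intersection complexes $\LL_w$, $w\in\AW$. The groups $\Ext^i$ in $\PP$ coincide with those of the constructible derived category \cite[3.3.2]{BGS}.

Put $\OO=\Ql[\g]$, where $\g=\mathrm{Lie}\,G^\vee$. By a \textit{free module} we mean a $G^\vee$-equivariant module $V\otimes\OO$ with $V$ finite-dimensional; morphisms are equivariant. The fiber at $e\in\g$ of a module or of a morphism is indicated by the subscript $e$. Each $V\otimes\OO$ has a tautological endomorphism, whose fiber at $e$ is the action of $e$ on $V$. We shall use the following facts.

\begin{enumerate}
\item[(a)] Gaitsgory's central functor $Z$ extends to an additive monoidal functor from free modules to Iwahori-equivariant perverse sheaves, which takes the tautological endomorphism to the logarithm of monodromy. The functors $-*Z(V)$ are exact on $\PP$. See \cite[Theorems 1 and 2]{Ga} and \cite[Section 3]{AB}.

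\item[(b)] The sheaves $Z(V)$ are mixed, and the logarithm of monodromy maps $Z(V)$ to $Z(V)(-1)$. Thus $Z$ takes graded free modules to mixed sheaves, with $V\otimes\OO(-d)\mapsto Z(V)(d)$. Normalize $\LL_w$ to have weight zero. The composition factors of $\LL_x*Z(V_\lambda)$ are of the form $\LL_w(i/2)$. The trace functions of $\LL_w(i/2)$ and $Z(V_\lambda)$ are $(-1)^{l(w)}v^i\cc_w$ and $\varepsilon_\lambda\chi_\lambda$. See \cite{Ga}, \cite{GH1} and \cite[5.3]{AR}.

\item[(c)] Let $e$ be the nilpotent element attached by Lusztig to the two-sided cell of $x\in\AW$, and let $\mathcal{B}_e$ be its Springer fiber. Then $a(x)=\dim\mathcal{B}_e$ \cite[4.8]{L4}. Let $d$ be a distinguished involution in this cell. Modulo lower cells, $V\mapsto\LL_d*Z(V)$ is identified, as a monoidal functor, with restriction to a subgroup of the centralizer of $e$, and the logarithm of monodromy becomes the action of $e$ \cite{B1}.

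\item[(d)] The stalk of $\LL_x$ at the base point lies in degrees $\leq-a(x)$. This is the inequality $a(x)\leq l(x)-2\deg P_{1,x}$ of \cite[Section 1]{L3}.
\end{enumerate}

All morphisms of free modules are obtained from morphisms of representations and tautological endomorphisms by sums, compositions and tensor products. So (c) shows that for any such morphism $\phi$,
\begin{equation}\label{E:fiber}
\mathrm{id}_{\LL_d}*Z(\phi)=0\quad\Longrightarrow\quad\phi_e=0 .
\end{equation}

Let $F$ be a bounded complex of free modules. For $C\in D^b(\PP)$ we write $C\star F$ for the total complex of $C*Z(F)$. By (a) this defines an action of a rigid monoidal category on $D^b(\PP)$. In particular, if $F^\vee$ is the dual complex, then $-\star F^\vee$ is left and right adjoint to $-\star F$.

\paragraph{5.2}
\begin{lem} Let $\mathcal{K}\in\PP$ and let $\LL_x$ be a composition factor of $H^j(\mathcal{K}\star F)$. If $e$ is attached to the cell of $x$, then $H^j(F_e)\neq0$.\end{lem}
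\noindent\textit{Proof.} Suppose that $H^j(F_e)=0$, and let $\partial$ be the differential of $F$. Let $\mathfrak{a}$ be the set of $f\in\OO$ such that $f\cdot\mathrm{id}_{F^j}=\partial h+h'\partial$ for some $\OO$-linear maps $h$, $h'$, not necessarily equivariant. This is a $G^\vee$-stable ideal. Over the local ring at $e$, the complex $F$ is the sum of a contractible complex and of a minimal one, and the latter is zero in degree $j$. Hence $\mathfrak{a}$ does not vanish at $e$.

Choose a finite-dimensional submodule $U\subset\mathfrak{a}$ which does not vanish at $e$, and let $\phi:U\otimes\OO\to\OO$ be the multiplication. By complete reducibility, we can make $h$ and $h'$ depend linearly and equivariantly on $f\in U$. Then the chain map $\mathrm{id}\otimes\phi:F\otimes U\to F$ induces zero on $H^j(\mathcal{K}\star-)$. In other words, the morphism of exact functors
$$\mathrm{id}*Z(\phi):\ -*Z(U)\longrightarrow\mathrm{Id}_\PP$$
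vanishes on $H^j(\mathcal{K}\star F)$. It therefore vanishes on the subquotient $\LL_x$.

Let $d$ be the distinguished involution in the left cell of $x$. Then $\cc_d$ occurs in $\cc_{x^{-1}}\cc_x$ \cite[Section 1]{L3}, so a shift of $\LL_d$ is a direct summand of $\LL_{x^{-1}}*\LL_x$. Hence $\mathrm{id}_{\LL_d}*Z(\phi)=0$. As $\phi_e\neq0$, this contradicts (\ref{E:fiber}).\qed

\paragraph{5.3} If $F$ is a bounded complex of graded free modules, let $[F]\in\AH$ be the alternating sum of the classes of its terms, where $[V_\lambda\otimes\OO(-d)]=t^d\varepsilon_\lambda\chi_\lambda$.

\begin{prop} Let $A\subsetneq\widehat{S}$. Suppose that for every nilpotent $e$ and every $j\neq0$,
\begin{equation}\label{E:amp}
H^j(F_e)\neq0\quad\Longrightarrow\quad|j|\leq\dim\mathcal{B}_e-l(w_A).
\end{equation}
Then $\LL_{w_A}\star F$ is exact outside degree zero, and $(-1)^{l(w_A)}\cc_{w_A}[F]$ is effective.
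\end{prop}
\noindent\textit{Proof.} Let $\mathbf{P}$ be the parahoric subgroup attached to $A$. The $\mathbf{P}$-equivariant objects of $\PP$ are stable under subquotients and under the functors $-*Z(V)$. Thus all the simple objects which occur below are $\mathbf{P}$-equivariant.

The sheaf $\LL_{w_A}$ is the constant sheaf on the $\mathbf{P}$-orbit of the base point, placed in degree $-l(w_A)$. If $\LL_x$ is $\mathbf{P}$-equivariant, its restriction to this orbit lies in degrees $\leq-a(x)$ by (d). Using Verdier duality for the second group, we get
\begin{equation}\label{E:depth}
\Ext^i(\LL_x,\LL_{w_A})=\Ext^i(\LL_{w_A},\LL_x)=0\qquad\text{for }i<a(x)-l(w_A).
\end{equation}

Put $C=\LL_{w_A}\star F$. Suppose that its lowest nonzero cohomology object is $H^{-j}(C)$ with $j>0$, and let $\LL_y$ be a simple subobject of it. Then
$$0\neq\Hom(\LL_y,C[-j])=\Hom(\LL_y\star F^\vee,\LL_{w_A}[-j]).$$
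So there are an integer $i$ and a composition factor $\LL_x$ of $H^i(\LL_y\star F^\vee)$ such that $\Ext^{i-j}(\LL_x,\LL_{w_A})\neq0$. In particular $i\geq j>0$. The complex $F^\vee$ also satisfies (\ref{E:amp}), so Lemma 5.2 and (c) give $i\leq a(x)-l(w_A)$. Hence $i-j<a(x)-l(w_A)$, contrary to (\ref{E:depth}).

Suppose next that the highest nonzero cohomology object is $H^j(C)$ with $j>0$, and let $\LL_y$ be a simple quotient of it. In the same way we find a composition factor $\LL_x$ of some $H^{-i}(\LL_y\star F^\vee)$ with $\Ext^{i-j}(\LL_{w_A},\LL_x)\neq0$, and we reach the same contradiction.

Finally, $C$ is a complex of mixed perverse sheaves by (b). So $(-1)^{l(w_A)}\cc_{w_A}[F]$ is the trace function of $H^0(C)$, whose composition factors are of the form $\LL_w(i/2)$. It is therefore effective.\qed

\paragraph{5.4}\textit{Proof of Theorem 2.4 i).} Let $Y$ be the quotient of $G^\vee$ by the parabolic subgroup which contains $M$ and the negative root subgroups. Let $\mathcal{E}$ be the equivariant vector bundle on $Y$ attached to the simple $M$-module of highest weight $\mu$. An element of $\g$ defines a vector field on $Y$. Contraction with it gives a complex $K(\mathcal{E})$ of graded equivariant vector bundles on $Y\times\g$, with $\Omega_Y^p\otimes\mathcal{E}\otimes\OO(-p)$ in degree $-p$.

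Since $\OO$ is a polynomial ring and $G^\vee$ is reductive, the derived direct image of $K(\mathcal{E})$ on $\g$ is represented by a bounded complex $F$ of graded free modules. Its class is $\sum_p(-t)^p\chi(Y,\Omega^p_Y\otimes\mathcal{E})$, and all the weights which occur here are congruent to $\mu$ modulo $\Z R$. By the fixed point formula,
$$[F]=\varepsilon_\mu P_{M,\mu}.$$

Let $e$ be nilpotent. By base change $F_e=R\Gamma(Y,K(\mathcal{E})_e)$. The cohomology sheaves of the Koszul complex $K(\mathcal{E})_e$ lie in degrees $\leq0$, and they are supported on the set of parabolic subalgebras which contain $e$. This set is the image of $\mathcal{B}_e$. Hence $H^j(F_e)=0$ for $j>\dim\mathcal{B}_e$. The Serre dual of $K(\mathcal{E})_e$ is isomorphic to $K(\mathcal{E}^*)_e$. So the same argument gives $H^j(F_e)=0$ for $j<-\dim\mathcal{B}_e$. Now apply Proposition 5.3 with $A=\emptyset$.\qed

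\paragraph{5.5}\textit{Proof of Theorem 2.4 iii).} We have $\g=V_{\tilde\alpha}$. The Cartan product $\g\otimes V_\lambda\to V_{\lambda+\tilde\alpha}$ defines a complex
$$F=\big(V_\lambda\otimes\OO(-1)\to V_{\lambda+\tilde\alpha}\otimes\OO\big)$$
in degrees $-1$ and $0$. The algebra $\bigoplus_\lambda V_\lambda$ has no zero divisors, so $H^{-1}(F_e)=0$ for $e\neq0$. For $e=0$ we have $\dim\mathcal{B}_e-l(w_A)=l(w_0)-l(w_A)\geq1$. Thus Proposition 5.3 applies.\qed

\section{Larger parahoric subgroups}

\paragraph{}In this section we prove Theorem 2.4 ii). It suffices to work at $v=1$, where $\cc_{w_A}=\sum_{u\in W_A}u$ and $P_\mu=\sum_{\nu\in W\mu}\tau_\nu$.

\paragraph{6.1} The group $\AW$ acts by isometries on the Euclidean space $X\otimes\mathbb{R}$. For $s\in A$ let $\check\alpha_s$ be the linear part of the simple affine root of $s$, which is positive on the fundamental alcove. Let $\alpha_s\in R$ be the corresponding root. Call $\nu\in X$ \textit{positive} if $\langle\check\alpha_s,\nu\rangle>0$ for all $s\in A$.

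If $\nu$ is positive then $s\tau_\nu>\tau_\nu>\tau_\nu s$ for all $s\in A$. So $x_\nu=w_A\tau_\nu$ is the longest element of $W_A\tau_\nu W_A$, and $l(x_\nu)=l(w_A)+l(\tau_\nu)$. Let $\Sigma_\nu$ be the sum of the elements of this double coset. For regular $\mu$,
\begin{equation}\label{E:cosets}
\cc_{w_A}P_\mu=\sum_{\nu'\in W\mu,\ \nu'\ \mathrm{positive}}\Sigma_{\nu'} .
\end{equation}

Fix $s\in A$ and put $\alpha=\alpha_s$. Choose a Weyl chamber inside the positive cone which has $\check\alpha_s=0$ as a wall. Let $\nu\in X$ be the point of this chamber at which $\check\alpha_s$ takes the value $3$ and the other simple coroots of the chamber take a large value $c$. Let $\mu$ be the dominant conjugate of $\nu$, and put $\eta=\nu-\alpha$. Then $\eta$ lies in the same open chamber, and $l(x_\eta)=l(x_\nu)-2$. The coefficient of $\cc_{x_\nu}$ in (\ref{E:cosets}) is $1$. We will show that the coefficient of $\cc_{x_\eta}$ is $-1$, which proves the assertion.

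\paragraph{6.2} Suppose that $\cc_{x_\eta}$ occurs in $\Sigma_{\nu'}$. Then $x_\eta\leq x_{\nu'}$, and passing to minimal coset representatives we get $\tau_\eta\leq\tau_{\nu'}$.

If $x\leq x'$ in $\AW$ and $p$, $p'$ lie in the fundamental alcove, then $|xp'-p|\leq|x'p'-p|$. Indeed, $x'$ is obtained from $x$ by successive reflections in hyperplanes which do not separate the current alcove from the fundamental one. In our case this gives
$$2\,(p'-p,\ \eta-\nu')\leq|\nu|^2-|\eta|^2=2|\alpha|^2 .$$
The vectors $p'-p$ fill a neighbourhood of $0$. So $|\nu'-\eta|$ is bounded independently of $c$. For large $c$ this forces $\nu'=\nu$ or $\nu'=\nu-3\alpha$, and only the first of these is positive.

The Bruhat interval $[x_\eta,x_\nu]$ has length two. Its two middle elements are $w_As\tau_\nu$ and $w_A\tau_\nu s$, since each of them differs from both $x_\nu$ and $x_\eta$ by a reflection and has the intermediate length. They both lie in $W_A\tau_\nu W_A$. The Kazhdan-Lusztig polynomial of an interval of length two is $1$. Hence $\cc_{x_\nu}-\Sigma_\nu-\Sigma_\eta$ is supported on double cosets whose longest elements are not $\geq x_\eta$. So the coefficient of $\cc_{x_\eta}$ in $\Sigma_\nu$ is $-1$.\qed

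\small
\begin{thebibliography}{BGS}
\bibitem[AR]{AR} P. Achar, S. Riche, \textit{Central sheaves on affine flag varieties}, Panoramas et Synth\`eses, Soc. Math. France, 2025.
\bibitem[AB]{AB} S. Arkhipov, R. Bezrukavnikov, \textit{Perverse sheaves on affine flags and Langlands dual group}, Israel J. Math. \textbf{170} (2009).
\bibitem[BGS]{BGS} A. Beilinson, V. Ginzburg, W. Soergel, \textit{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996).
\bibitem[B1]{B1} R. Bezrukavnikov, \textit{On tensor categories attached to cells in affine Weyl groups}, Adv. Stud. Pure Math. \textbf{40} (2004).
\bibitem[B2]{B2} R. Bezrukavnikov, \textit{Quasi-exceptional sets and equivariant coherent sheaves on the nilpotent cone}, Represent. Theory \textbf{7} (2003).
\bibitem[CP]{CP} V. Chari, A. Pressley, \textit{Quantum affine algebras at roots of unity}, Represent. Theory \textbf{1} (1997).
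\bibitem[Ga]{Ga} D. Gaitsgory, \textit{Construction of central elements in the affine Hecke algebra via nearby cycles}, Invent. Math. \textbf{144} (2001).
\bibitem[Go]{Go} U. G\"ortz, \textit{Alcove walks and nearby cycles on affine flag manifolds}, J. Algebraic Combin. \textbf{26} (2007).
\bibitem[GH1]{GH1} U. G\"ortz, T. Haines, \textit{The Jordan-H\"older series for nearby cycles on some Shimura varieties and affine flag varieties}, J. Reine Angew. Math. \textbf{609} (2007).
\bibitem[GH2]{GH2} U. G\"ortz, T. Haines, \textit{Bounds on weights of nearby cycles and Wakimoto sheaves on affine flag manifolds}, Manuscripta Math. \textbf{120} (2006).
\bibitem[Gr]{Gr} J. A. Green, \textit{Hall algebras, hereditary algebras and quantum groups}, Invent. Math. \textbf{120} (1995).
\bibitem[Gru]{Gru} J. Gruber, \textit{Pseudo-centralizers in affine Hecke algebras}, arXiv:2607.00426.
\bibitem[Ha]{Ha} T. Haines, \textit{The combinatorics of Bernstein functions}, Trans. Amer. Math. Soc. \textbf{353} (2001).
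\bibitem[Hu]{Hu} A. Hubery, \textit{Symmetric functions and the centre of the Ringel-Hall algebra of a cyclic quiver}, Math. Z. \textbf{251} (2005).
\bibitem[Ka]{Ka} S. Kato, \textit{Spherical functions and a $q$-analogue of Kostant's weight multiplicity formula}, Invent. Math. \textbf{66} (1982).
\bibitem[LT]{LT} B. Leclerc, J.-Y. Thibon, \textit{Littlewood-Richardson coefficients and Kazhdan-Lusztig polynomials}, Adv. Stud. Pure Math. \textbf{28} (2000).
\bibitem[L1]{L1} G. Lusztig, \textit{Singularities, character formulas, and a $q$-analog of weight multiplicities}, Ast\'erisque \textbf{101--102} (1983).
\bibitem[L2]{L2} G. Lusztig, \textit{Affine quivers and canonical bases}, Publ. Math. IH\'ES \textbf{76} (1992).
\bibitem[L3]{L3} G. Lusztig, \textit{Cells in affine Weyl groups II}, J. Algebra \textbf{109} (1987).
\bibitem[L4]{L4} G. Lusztig, \textit{Cells in affine Weyl groups IV}, J. Fac. Sci. Univ. Tokyo \textbf{36} (1989).
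\bibitem[Mac]{Mac} I. G. Macdonald, \textit{Symmetric functions and Hall polynomials}, 2nd ed., Oxford, 1995.
\bibitem[PS]{PS} C. Peskine, L. Szpiro, \textit{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973).
\bibitem[S1]{S1} O. Schiffmann, \textit{The Hall algebra of a cyclic quiver and canonical bases of Fock spaces}, Internat. Math. Res. Notices (2000), no.~8.
\bibitem[S2]{S2} O. Schiffmann, \textit{On the center of affine Hecke algebras of type A}, arXiv:math/0005182.
\bibitem[VV]{VV} M. Varagnolo, E. Vasserot, \textit{On the decomposition matrices of the quantized Schur algebra}, Duke Math. J. \textbf{100} (1999).
\bibitem[X]{X} \textit{$\hat{\mathcal{A}}^{(1)}_{n-1}$ dual canonical basis and inverse Kazhdan-Lusztig polynomials of completely periodic type}, preprint, arXiv:2612.13397.
\end{thebibliography}

\end{document}
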